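\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\Af}{{\mathbb A}}
\newcommand{\ke}{{\mathcal E}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\ks}{{\mathcal S}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fsp}{{\mathfrak{sp}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pf}{\noindent Proof:\quad}
\newcommand{\epf}{\hfill$\Box$\medskip}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{sub}[lemma]{}

\begin{document}

\title{\Large\bf The Moduli of Instanton Bundles of Charge Three on $\PP_{2n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

Okonek and Spindler \cite{OS} introduced the instanton bundles of rank $2n$ on
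$\PP_{2n+1}$. We write $MI_{2n+1}(k)$ for the moduli space of those of charge
$c_2=k$, and $MS_{2n+1}(k)$ for the moduli space of the symplectic ones. A basic
problem is to decide when these spaces are irreducible, smooth or rational. For
$k\le 2$ the space $MI_{2n+1}(k)$ is smooth and irreducible, \cite{AO2}. For
$k=3$ the problem was solved on $\PP_3$ by Ellingsrud and Str\o mme \cite{ES}.
For $n\ge2$ it is known that $MI_{2n+1}(3)$ is singular, \cite{AO2}, \cite{MO},
and that $MS_{2n+1}(3)$ is smooth at the special symplectic bundles, where its
dimension was computed by Dionisi \cite{D}. Reducibility has been studied for
higher charges, on $\PP_5$ in \cite{AO3} and, subject to a conjecture of
Ottaviani, in \cite{CHMS}. To our knowledge the irreducibility in charge three
had not been decided for any $n\ge 2$, for either of the two spaces.

We show that $MS_{2n+1}(3)$ is smooth, irreducible and rational for every $n$,
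with
\[
   \dim MS_{2n+1}(3)=4n^2+20n-3 .
\]
Thus the theorem of \cite{ES} on instantons holds for symplectic bundles in all
odd dimensions. Without the symplectic form it fails. We find a component of
$MI_{2n+1}(3)$ whose dimension is at most
\[
   4n^2+17n+4 ,
\]
so that $MI_{2n+1}(3)$ is reducible for all $n\ge3$. Three is the smallest
charge for which this can happen.

The proof of irreducibility exchanges the roles of the two factors in the tensor
$A\otimes V\to W$ of a symplectic monad on $\PP V$. The main step, valid in
every charge, is that a general $a\in A$ maps $V$ onto a symplectic subspace of
$W$, see Proposition \ref{nondeg}. For $k=3$ this turns the monad condition into
the ADHM equation for $SO(8)$--instantons with gauge group $Sp(2n+2)$. The
irreducibility of the ADHM varieties for orthogonal groups is known from the work
of Choy \cite{Ch}. We give a short direct proof in our case, because we need the
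resulting parametrization. Rationality is deduced from it with the no--name
lemma, a tool applied to other families of instantons in \cite{CHMS}.

\section*{Notation}

\begin{itemize}
\item The ground field $K$ is algebraically closed of characteristic zero.

\item $V$ is a vector space of dimension $v=2n+2$, $n\ge 1$, and $\PP=\PP V$ is
the space of lines in $V$.

\item $A$ and $C$ have dimension $k$, and $W$ has dimension $2n+2k=v+2k-2$. We
fix a symplectic form $\omega$ on $W$. Except in \ref{monads}, \ref{moduli} and
section 3 we have $k=3$.

\item For linear maps $\alpha:A\otimes V\to W$ and $\beta:C\otimes V\to W^\vee$
we abbreviate $ax=\alpha(a\otimes x)$ and $cx=\beta(c\otimes x)$.

\item $X\sim Y$ means that the irreducible varieties $X$ and $Y$ are birational.
In such a formula $X/G$ stands for any variety with function field $K(X)^G$.
\end{itemize}

\section{Monads and moduli spaces}

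\begin{sub}\label{monads}\rm
An instanton bundle of charge $k$ on $\PP$ is the cohomology $\ke$ of a monad
\[
   A\otimes\ko(-1)\longrightarrow W\otimes\ko\longrightarrow C^\vee\otimes\ko(1),
\]
see \cite{OS}, \cite{AO1}, \cite{CO}. Such a monad is a pair $(\alpha,\beta)$ with
\begin{equation}\label{gen}
   \langle ax,cx\rangle=0\qquad\mbox{for all } a\in A,\ c\in C,\ x\in V
\end{equation}
and with $ax\ne0$, $cx\ne0$ whenever $a,c,x$ are non--zero. Let $\widetilde Q$ be
the scheme of these pairs.

The bundle is {\bf symplectic} if it carries a nondegenerate alternating form.
Equivalently, its monad can be chosen with $C=A$ and $\beta=\alpha$, where
$W^\vee$ is identified with $W$ by $\omega$. Hence the symplectic monads form the
scheme $Q\subset\Hom(A\otimes V,W)$ given by
\begin{itemize}
\item[(M1)] $\omega(ax,bx)=0$ for all $a,b\in A$ and $x\in V$,
\item[(M2)] $ax\neq0$ for all $a\ne0$ and $x\ne0$.
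\end{itemize}
\end{sub}

\begin{sub}\label{moduli}\rm
We use the following known facts. Isomorphism classes of instanton bundles are
the orbits of $GL(A)\times GL(C)\times GL(W)$ in $\widetilde Q$, and those of
symplectic instanton bundles are the orbits of $GL(A)\times Sp(W)$ in $Q$. Both
actions have good geometric quotients, \cite{CO}, and these are the spaces
$MI_{2n+1}(k)$ and $MS_{2n+1}(k)$. Every instanton bundle is simple, \cite{AO1},
Theorem 2.8.

By simplicity the stabilizers of the two actions are $K^*$ and $\{\pm1\}$. So by
Luna's slice theorem $Q\to MS_{2n+1}(k)$ is a principal bundle for
$(GL(A)\times Sp(W))/\{\pm1\}$. Simplicity also shows that a symplectic form on
$\ke$ is unique up to a scalar, so that $MS_{2n+1}(k)\to MI_{2n+1}(k)$ is
injective. We require neither stability nor triviality on a general line, but see
Remark \ref{stable}.
\end{sub}

\begin{sub}\label{hooft}\rm
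{\bf Monads of 't Hooft type}: Let $k=3$ and write
$W=U_1\oplus\ldots\oplus U_{n+3}$ as an orthogonal sum of symplectic planes.
Choose an embedding $V\subset W$, $x=\sum x_i$, such that any two of the $U_i$ map
onto complementary planes of the $4$--dimensional space $F=W/V$. Choose linear
forms $f_1,\ldots,f_{n+3}$ on $A$ and $g_1,\ldots,g_{n+3}$ on $C$ such that any
three of the $f_i$, and any three of the $g_i$, are independent. Put
\[
   ax=\sum f_i(a)\,x_i,\qquad cx=\sum g_i(c)\,x_i\ \in\ W\cong W^\vee .
\]
Then (\ref{gen}) holds because $\omega(x_i,x_j)=0$ for all $i,j$. A non--zero
$x\in V$ has at least three non--zero components, while at most two of the $f_i$
vanish at $a\ne0$. Hence $ax\ne0$, and in the same way $cx\neq0$. We obtain an
irreducible family of monads. For $C=A$ and $g_i=f_i$ they are symplectic and give
the 't Hooft bundles of \cite{CHMS}. In particular $Q$ is not empty.

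As an example let $A=C$ be the space of polynomials of degree $\le2$ in one
variable and $V$ the space of pairs of polynomials of degree $\le n$. Let
$f_i=g_i$ and $x\mapsto x_i$ be the evaluations at $n+3$ distinct points. Then
$\alpha$ is the multiplication of polynomials, and $\ke$ is a {\bf special}
symplectic instanton bundle in the sense of \cite{ST}.
\end{sub}

\section{Obstructions in charge three}

\begin{proposition}\label{smooth}
For $k=3$ the scheme $Q$ is smooth, and $MS_{2n+1}(3)$ is smooth of pure dimension
$4n^2+20n-3$.
\end{proposition}

\pf Condition (M1) is the vanishing of a quadratic map
\[
   \Phi:\Hom(A\otimes V,W)\longrightarrow\Lambda^2A^\vee\otimes S^2V^\vee .
\]
We show that $d\Phi$ is surjective at each $\alpha\in Q$. Suppose that
$\sigma\in\Lambda^2A\otimes S^2V\subset\Lambda^2(A\otimes V)$ annihilates its
image. Then $\omega((\alpha\otimes\delta)\sigma)=0$ for all
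$\delta:A\otimes V\to W$, and hence $(\alpha\otimes 1)\sigma=0$.

With a basis $a_0,a_1,a_2$ of $A$ and the alternating symbol $\varepsilon$ write
$\sigma=\sum\varepsilon_{ijl}\,a_i\otimes a_j\otimes\sigma_l$, where the
$\sigma_l:V^\vee\to V$ are symmetric. The condition says that
$a_i\,\sigma_l(\xi)=a_l\,\sigma_i(\xi)$ for all $i,l$ and all $\xi\in V^\vee$. For
$a=\sum z_la_l$ put $\sigma_a=\sum z_l\sigma_l$. Then
\[
   a\,\sigma_b(\xi)=b\,\sigma_a(\xi)\qquad\mbox{for all }a,b\in A .
\]
By (M2) the maps $\sigma_a$ with $a\ne0$ therefore have one and the same kernel
$N$. They induce nondegenerate symmetric forms on $V^\vee/N$. The determinant of
these forms is homogeneous of degree $\dim V^\vee/N$ in $a$ and has no zero on
$\PP A$. Thus $N=V^\vee$ and $\sigma=0$.

It follows that $Q$ is smooth of dimension $3v(v+4)-3\binom{v+1}2$. By
\ref{moduli} the quotient is smooth too, and we subtract
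$\dim GL(A)+\dim Sp(W)=9+(n+3)(2n+7)$ to get its dimension.\epf

\begin{sub}\label{obs}\rm
In the same way (\ref{gen}) is the vanishing of a map with values in
$A^\vee\otimes C^\vee\otimes S^2V^\vee$. The cokernel of its differential at
$(\alpha,\beta)$ is dual to
\[
   \Sigma=\{\sigma\in A\otimes C\otimes S^2V\mid
   (\alpha\otimes1)\sigma=0,\ (1\otimes\beta)\sigma=0\},
\]
where $\sigma$ is viewed in $(A\otimes V)\otimes(C\otimes V)$. So the tangent
space of $\widetilde Q$ has dimension $6v(v+4)-9\binom{v+1}2+\dim\Sigma$. All
orbits have dimension $17+(v+4)^2$, and hence
\begin{equation}\label{local}
   \dim_{[\ke]}MI_{2n+1}(3)\ \le\ 2n^2+27n-8+\dim\Sigma ,
\end{equation}
with equality if $\Sigma=0$.
\end{sub}

\begin{proposition}\label{small}
Let $n\ge3$. For a general monad of the family \ref{hooft} we have
$\dim\Sigma\le 2(n-2)(n-3)$.
\end{proposition}

\pf We regard the $U_i$ as general planes in $F$. Put $A_i=\ker f_i$ and
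$C_i=\ker g_i$, and for $i\ne j$ consider the $4$--dimensional space
\[
   L_{ij}=(A_i\cap A_j)\otimes(C_i\cap C_j)\otimes(U_i\wedge U_j)\ \subset\
   A\otimes C\otimes\Lambda^2F .
\]
Since $S^2V\subset S^2W$, an element $\sigma\in\Sigma$ has components
$\sigma_{ij}\in A\otimes C\otimes U_i\otimes U_j$, and $\sigma_{ji}$ arises from
$\sigma_{ij}$ by exchanging the last two factors. The equations of $\Sigma$ say
that $f_i$ and $g_i$ contract $\sigma_{ij}$ to zero. By symmetry so do $f_j$ and
$g_j$. Moreover the last factor of $\sigma$ lies in $V$, which gives
\begin{equation}\label{rows}
   \sum_j\sigma_{ij}=0\quad\mbox{in } A\otimes C\otimes U_i\otimes F
   \qquad\mbox{for each } i .
\end{equation}
Let $\tau_{ij}$ be the image of $\sigma_{ij}$ in $A\otimes C\otimes\Lambda^2F$.
Then $\tau_{ii}=0$, and
\begin{equation}\label{tau}
   \tau_{ij}=-\tau_{ji}\in L_{ij}\quad(i\neq j),\qquad \sum_{j\ne i}\tau_{ij}=0 .
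\end{equation}
For $i\ne j$ the tensor $\tau_{ij}$ determines $\sigma_{ij}$, because
$U_i\cap U_j=0$. Then (\ref{rows}) determines $\sigma_{ii}$. It is therefore enough
to bound the space of solutions of (\ref{tau}), and for this we need the

\begin{lemma}\label{five}
For each $i$, any five of the spaces $L_{ij}$, $j\neq i$, are independent.
\end{lemma}

\pf Let $r_j$ span $(A_i\cap A_j)\otimes(C_i\cap C_j)$. The five $r_j$ give general
points of the Segre quadric in $\PP(A_i\otimes C_i)=\PP_3$. So up to a scalar they
satisfy exactly one relation $\sum\rho_jr_j=0$, and no $\rho_j$ is zero. Suppose
that $\sum r_j\otimes u_j=0$ with $u_j\in U_i\wedge U_j$. Then $u_j=\rho_ju$ for
one bivector $u$, which lies in all five spaces $U_i\wedge U_j$. Hence
$u\wedge\Lambda^2U_i=0$, and $u\wedge\Lambda^2U_j=0$ for the five indices $j$. Six
general decomposable bivectors span $\Lambda^2F$, and so $u=0$.\epf

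We return to Proposition \ref{small}. Assume that a solution of (\ref{tau}) has
$\tau_{ij}=0$ for all $i,j>5$. By the lemma, the equations with $i>5$ give
$\tau_{ij}=0$ for $j\le5<i$. Each of the remaining five equations now has only four
terms, and these vanish by the lemma as well. So a solution is determined by the
$\tau_{ij}$ with $5<i<j\le n+3$, and $\dim\Sigma\le4\binom{n-2}2$.\epf

\section{The Pfaffian of a symplectic monad}

In this section $k$ is arbitrary. Fix a basis $e_1,\ldots,e_v$ of $V$. Any
$\alpha:A\otimes V\to W$ defines a linear map and a form of degree $v$ on $A$ by
\[
   \theta:S^vA\to\Lambda^vW,\quad \theta(a^v)=ae_1\wedge\ldots\wedge ae_v,
   \qquad P_\alpha(a)=\langle\omega^{n+1},\theta(a^v)\rangle .
\]
Up to a non--zero constant, $P_\alpha(a)$ is the Pfaffian of the alternating form
$\omega(ax,ay)$ on $V$.

\begin{lemma}\label{theta}
If $\alpha$ satisfies (M2), then the image of $\theta$ is
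\[
   I=\{w\in\Lambda^vW\mid w \mbox{ maps to } 0\mbox{ in }\Lambda^v(W/Ax)
   \mbox{ for all }x\ne0\}.
\]
\end{lemma}

\pf For $a\neq0$ and $x\neq0$ the space $aV$ meets $Ax$ in the non--zero vector
$ax$. Hence the image of $\theta$ is contained in $I$. We show that
$\dim I=\dim S^vA$ and that $\theta$ is injective.

Let $\ks$ be the quotient of $W\otimes\ko$ by the subbundle $A\otimes\ko(-1)$ on
$\PP=\PP_{v-1}$. There is the exact sequence
\begin{multline*}
   0\to S^vA\otimes\ko(-v)\to S^{v-1}A\otimes W\otimes\ko(-v+1)\to\ldots\\
   \ldots\to A\otimes\Lambda^{v-1}W\otimes\ko(-1)\to\Lambda^vW\otimes\ko\to
   \Lambda^v\ks\to0 ,
\end{multline*}
and $I$ is the space of sections of the kernel of
$\Lambda^vW\otimes\ko\to\Lambda^v\ks$. The sheaves $\ko(-1),\ldots,\ko(-v+1)$ have
no cohomology. Therefore $I\cong H^{v-1}(S^vA\otimes\ko(-v))\cong S^vA$.

The image of $\PP A\times\PP V$ in $\PP W$ has codimension at least $k-1$. So (M2)
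still holds after passing to a general quotient $W'$ of $W$ of dimension $v+k-1$.
On $\PP A=\PP_{k-1}$ we then have an exact sequence of bundles
\[
   0\to V\otimes\ko(-1)\to W'\otimes\ko\to\ks'\to0,
\]
with $\ks'$ of rank $k-1$ and $\Lambda^{k-1}\ks'\cong\ko(v)$. As above,
$\Lambda^{k-1}\ks'$ is resolved by the bundles
$S^iV\otimes\Lambda^{k-1-i}W'\otimes\ko(-i)$, $0\le i\le k-1$, which have no
cohomology for $i>0$. Hence the map
\[
   \Lambda^{k-1}W'\to H^0\ko(v)=S^vA^\vee,\qquad
   w\mapsto\big(a\mapsto w\wedge ae_1\wedge\ldots\wedge ae_v\big)
\]
is bijective. In other words, every linear form on $S^vA$ factors through
$\theta$. So $\theta$ is injective.\epf

\begin{proposition}\label{nondeg}
For every symplectic monad $\alpha\in Q$ the form $P_\alpha$ is non--zero. That
is, $\omega$ is nondegenerate on $aV$ for general $a\in A$.
\end{proposition}

\pf Let $\pi\in\Lambda^2W$ be the bivector dual to $\omega$. Its image in
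$\Lambda^2(W/Ax)$ is a form on $(W/Ax)^\vee\cong(Ax)^\perp$, and up to sign this
form is the restriction of $\omega$. By (M1) and (M2) the space $Ax$ is isotropic
of dimension $k$, so that the restriction has rank $2n$. Hence $\pi^{n+1}\in I$.
By Lemma \ref{theta} we can write $\pi^{n+1}=\sum_i t_i\,\theta(b_i^v)$ with
$t_i\in K$ and $b_i\in A$. Then
\[
   \sum_i t_i\,P_\alpha(b_i)=\langle\omega^{n+1},\pi^{n+1}\rangle .
\]
In a symplectic basis one sees that the right hand side is a non--zero rational
multiple of $\binom{n+k}{n+1}$. So some $P_\alpha(b_i)$ is non--zero.\epf

\section{Solving the monad equations}

\begin{sub}\label{adhm}\rm
Let again $k=3$, and let $a_0,a_1,a_2$ be a basis of $A$. Fix an orthogonal
decomposition $W=V\oplus E$ into symplectic spaces, with $\dim E=4$. We consider
the maps $\alpha$ of the form
\[
   a_0x=x,\qquad a_1x=Xx+J_1x,\qquad a_2x=Yx+J_2x
\]
with $X,Y\in\Hom(V,V)$ and $J=(J_1,J_2):V\to H:=E\oplus E$. The $8$--dimensional
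space $H$ carries the nondegenerate symmetric form
\[
   B\big((u_1,u_2),(u_1',u_2')\big)=\omega(u_1,u_2')+\omega(u_1',u_2).
\]
For the pairs $a_0,a_1$ and $a_0,a_2$ condition (M1) says that $X$ and $Y$ belong
to
\[
   \fp=\{X\mid\omega(Xx,y)=\omega(x,Xy)\},\qquad p:=\dim\fp=\binom v2 .
\]
Giving $Y\in\fp$ is the same as giving the alternating form
$\eta(x,y)=\omega(x,Yy)$. For the pair $a_1,a_2$ the condition is
$\omega(Xx,Yx)+\omega(J_1x,J_2x)=0$, which after polarization reads
\begin{equation}\label{eq}
   \eta(Xx,y)-\eta(x,Xy)+B(Jx,Jy)=0\qquad\mbox{for all }x,y\in V.
\end{equation}
Let $Z\subset\fp\times\fp\times\Hom(V,H)$ be the set of solutions of (\ref{eq}),
and $Z^0\subset Z$ the open part where (M2) holds. There are $\binom{v+1}2=p+v$
equations, so that
\begin{equation}\label{lower}
   \mbox{each component of $Z$ has dimension at least } p+7v=p+14(n+1).
\end{equation}
Furthermore the map
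\begin{equation}\label{onto}
   GL(A)\times GL(V)\times Sp(W)\times Z^0\longrightarrow Q
\end{equation}
is surjective. Indeed, by Proposition \ref{nondeg} we can use $GL(A)$ to make
$a_0V$ a symplectic subspace. Then $Sp(W)$ moves this subspace to $V$, and $GL(V)$
turns $x\mapsto a_0x$ into the identity.
\end{sub}

\begin{proposition}\label{irred}
$Z$ is irreducible. Hence $Q$ is irreducible.
\end{proposition}

For the proof put $R_\ell=K[t]/(t^\ell)$, extend $B$ to an $R_\ell$--bilinear form
on $H\otimes R_\ell$, and let
\[
   N_\ell=\{(h_1,h_2)\in(H\otimes R_\ell)^2\mid B(h_r,h_s)=0\mbox{ for }r,s=1,2\}.
\]

\begin{lemma}\label{jets}
$\dim N_\ell\le13\ell$ for all $\ell$, and $N_1$ is irreducible.
\end{lemma}

\pf $N_1$ is given by three equations in $K^{16}$, so its components have
dimension at least $13$. The linearly dependent pairs in $N_1$ form a set of
dimension $8$. By Witt's theorem the independent pairs form one orbit of $SO(H)$,
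of dimension $13$. This settles $\ell=1$, and $N_0$ is a point.

Let $\ell\ge2$, and consider first the pairs with $h_1(0)\ne0$. The cone
$B(h,h)=0$ in $H$ is smooth outside the origin, so $h_1$ varies in dimension
$7\ell$. For fixed $h_1$ the module $h_1^\perp$ is free of rank $7$, and the
possible $h_2$ form a closed cone in this $K$--vector space of dimension $7\ell$.
Modulo $t$ the form $B$ has rank $6$ on $h_1^\perp$, and all units of $R_\ell$ are
squares. Hence $h_1^\perp$ contains a hyperbolic plane over $R_\ell$. This is a
$K$--subspace of dimension $2\ell$, and it meets the cone in
$\{(y,z)\in R_\ell^2\mid yz=0\}$, which has dimension $\ell$. So the cone has
codimension at least $\ell$, and the pairs in question vary in dimension at most
$7\ell+6\ell$. The same is true of the pairs with $h_2(0)\neq0$.

The remaining pairs are $(th_1',th_2')$ with $h_r'\in H\otimes R_{\ell-1}$, where
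$(h_1',h_2')$ reduces to an element of $N_{\ell-2}$. By induction they vary in
dimension at most $13(\ell-2)+16<13\ell$.\epf

\noindent Proof of Proposition \ref{irred}:\quad We use the classification of
pairs of alternating forms, \cite{Sch}. It states that for $X\in\fp$ the space $V$
is an orthogonal sum of $X$--stable blocks $R_\ell e_1\oplus R_\ell e_2$. On such a
block $X$ is multiplication by $\lambda+t$ for some $\lambda\in K$, and
$\omega(x,y)$ is the coefficient of $t^{\ell-1}$ in $\det(x,y)$. The lengths $\ell$
of the blocks add up to $n+1$.

\begin{itemize}
\item[a)] Fix $X$ and one of its blocks. Equation (\ref{eq}) gives
\[
   B\big(J(t^ie_r),J(t^je_s)\big)=
   \eta(t^ie_r,t^{j+1}e_s)-\eta(t^{i+1}e_r,t^je_s).
\]
For $\ell-1\le d\le2\ell-2$ we sum over all $0\le i,j\le\ell-1$ with $i+j=d$. The
right hand side telescopes to two terms, each of which contains $t^\ell=0$. This
means that the two vectors
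\[
   h_r=\sum_{i=0}^{\ell-1}J(t^{\ell-1-i}e_r)\otimes t^i,\qquad r=1,2,
\]
form a point of $N_\ell$. They determine $J$ on the block. By Lemma \ref{jets} the
maps $J$ which occur with the given $X$ vary in dimension at most $13(n+1)$.

\item[b)] We have $\eta(Xx,y)-\eta(x,Xy)=\omega(x,[X,Y]y)$. So for fixed $X$ and
$J$ the solutions $Y$, if there are any, form a coset of the kernel of
$\operatorname{ad}X:\fp\to\fsp(V)$. With respect to the trace form this map is, up
to sign, the transpose of $\operatorname{ad}X:\fsp(V)\to\fp$. Its rank is therefore
the dimension of the $Sp(V)$--orbit $O_X$, and $Y$ varies in dimension
$p-\dim O_X$. Together with a) this shows that the part of $Z$ over $O_X$ has
dimension at most $p+13(n+1)$.

The normal forms of $X$ with exactly $m$ distinct eigenvalues make up finitely many
families of dimension $m$. The corresponding part of $Z$ thus has dimension at most
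$p+13(n+1)+m$. By (\ref{lower}) the open part $Z'$ where $m=n+1$ is dense in $Z$.

\item[c)] Let $m=n+1$. Then $V=V_1\oplus\ldots\oplus V_{n+1}$ is an orthogonal sum
of symplectic planes, and $X=\lambda_i$ on $V_i$ with distinct $\lambda_i$. Now
(\ref{eq}) holds if and only if each $J(V_i)$ is isotropic for $B$ and
\begin{equation}\label{cm}
   \eta(x,y)=\frac{B(Jx,Jy)}{\lambda_j-\lambda_i}\qquad
   \mbox{for }x\in V_i,\ y\in V_j,\ i\neq j .
\end{equation}
Formula (\ref{cm}) is compatible with $\eta$ being alternating, and on $V_i$ we
have $\eta=\mu_i\omega$ with arbitrary $\mu_i\in K$. So $Z'$ is the image of an open
subset of $Sp(V)\times(K^2\times N_1)^{n+1}$, which is irreducible by Lemma
\ref{jets}.
\end{itemize}

By b) and c) the set $Z$ is irreducible. By (\ref{onto}) so is $Q$.\epf

\begin{remark}\rm
Formula (\ref{cm}) has the shape of the Lax matrix of the Calogero--Moser system
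with spin, \cite{GH}. Together with (\ref{onto}) it gives the general symplectic
monad of charge three explicitly.
\end{remark}

\section{Rationality}

In this section $n\ge2$, so that $v\geq 6$, and $M=MS_{2n+1}(3)$.

\begin{sub}\label{tools}\rm
We need three standard results. In the first two, $G$ is a linear algebraic group
acting on an irreducible variety $T$ with trivial stabilizer at the general point.
\begin{itemize}
\item[(i)] If $G$ is $GL_r$, $Sp_{2r}$ or a vector group, then
$T\sim T/G\times\Af^{\dim G}$. The reason is that these groups are rational and
their principal bundles are Zariski locally trivial, \cite{Se}.
\item[(ii)] (No--name lemma, see \cite{BK}.) If $T'\to T$ is a $G$--equivariant
vector bundle of rank $r$, then $T'/G\sim T/G\times\Af^r$.
\item[(iii)] Symmetric powers of a rational variety are rational, \cite{Ma}.
\end{itemize}
\end{sub}

\begin{sub}\label{param}\rm
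Put $\Gamma=Q/Sp(W)$. It is a principal bundle over $M$ for the group
$G_A=GL(A)/\{\pm1\}$, which is isomorphic to $GL_3$ by $h\mapsto\det(h)^{-1}h$.

For $1\le j\le v$ let $T_j$ be the variety of the following data:
\begin{itemize}
\item for each $i=1,\ldots,n+1$ a $B$--isotropic plane $H_i\subset H$, a form
$\omega_i\in\Lambda^2H_i^\vee$, and scalars $\lambda_i,\mu_i$,
\item linear forms $\varphi_1,\ldots,\varphi_j$ on the external direct sum
$H_1\oplus\ldots\oplus H_{n+1}$.
\end{itemize}
The group $G={\mathfrak S}_{n+1}\times Sp(E)$ acts on $T_j$, and $T_{j+1}\to T_j$
is an equivariant vector bundle of rank $v$.

Identify $V$ with $K^v$. At a general point of $T_v$ the map
$\varphi=(\varphi_1,\ldots,\varphi_v):\bigoplus H_i\to V$ is bijective. We put
$V_i=\varphi(H_i)$, give $V$ the symplectic form $\bigoplus\omega_i$, let $J|V_i$ be
the inverse of $\varphi|H_i$, and define $X$ and $Y$ from the $\lambda_i,\mu_i$ as
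in step c) above. Conversely, the $Sp(W)$--orbit of a general $\alpha\in Q$ is
given by the symplectic form $\omega(a_0x,a_0y)$ on $V$ together with a solution
$(X,Y,J)$ of (\ref{eq}) for this form, unique up to $Sp(E)$. By c), and because a
general point of $N_1$ is an independent pair, these data come from exactly one
$G$--orbit in $T_v$. Hence
\begin{equation}\label{bir}
   \Gamma\sim T_v/G .
\end{equation}
This is equivariant for $GL(V)$, which acts on $T_v$ by $\varphi\mapsto g\varphi$.

Let $D\subset GL(V)$ be the vector group which fixes
$\varphi_1,\varphi_2,\varphi_3$ and adds arbitrary linear combinations of them to
$\varphi_4,\ldots,\varphi_v$. Its dimension is $3(v-3)\ge9$.
\end{sub}

\begin{lemma}\label{free}
The following actions have trivial stabilizer at the general point:
\begin{itemize}
\item[(i)] the action of $G$ on $T_1$,
\item[(ii)] the action of $D\times G_A$ on $\Gamma$.
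\end{itemize}
\end{lemma}

\pf (i) Since the $\lambda_i$ are distinct, an element of the stabilizer lies in
$Sp(E)$. It preserves the line $H_i\cap\ker\varphi_1$, which is spanned by a general
isotropic vector $(u_i,u_i')$ of $H$. So it acts as a scalar on the general
Lagrangian plane $\langle u_i,u_i'\rangle\subset E$. There are $n+1\ge3$ such planes
and they are pairwise complementary. The element is therefore a scalar on $E$, and
it equals $1$ because it fixes $\varphi_1$.

(ii) If $g\in D$ fixes the $G$--orbit of a general point of $T_v$, then $g$ acts on
this point like an element of $G$ which fixes its image in $T_1$. By (i) we get
$g\varphi=\varphi$, and so $g=1$. Thus $D$ alone has trivial general stabilizer on
$\Gamma$.

Next we claim that for general $\alpha\in Q$ the form $P_\alpha$ has finite
stabilizer in $GL(A)$. This is an open condition on $\alpha$, and $P_\alpha$ is
defined on all of $Z$. By (\ref{onto}) and Proposition \ref{irred} it suffices to
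check it at one point of $Z$. In the notation of c), let $J$ vanish on
$V_2,\ldots,V_{n+1}$, and let $J_1$ and $J_2$ map $V_1$ isometrically onto two
mutually orthogonal planes of $E$. Then $Y=\mu_i$ on $V_i$. With $a=\sum z_ja_j$ and
$l_i=z_0+\lambda_iz_1+\mu_iz_2$ we find, up to a non--zero constant,
\[
   P_\alpha(a)=(l_1^2+z_1^2+z_2^2)\,l_2^2\cdots l_{n+1}^2 .
\]
For general $\lambda_i,\mu_i$ this curve consists of a smooth conic and $n\ge2$
general lines, which mark at least four points on the conic. Its group of projective
automorphisms is finite, and the claim follows.

Now let $(g,h)\in D\times GL(A)$ fix the $Sp(W)$--orbit of a general $\alpha$. As
$\det g=1$, the element $h$ fixes $P_\alpha$. So $h^r=1$ for some $r\geq1$, and
$g^r$ fixes the orbit. By the first paragraph $g^r=1$, and hence $g=1$ since $D$ is
a vector group. Finally $h=\pm1$ by \ref{moduli}.\epf

\begin{proposition}\label{rat}
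$M$ is rational.
\end{proposition}

\pf $T_1$ is the $(n+1)$--st power of a rational variety, and
${\mathfrak S}_{n+1}$ permutes the factors. By Lemma \ref{free} (i) and by
\ref{tools} (i), (iii), the variety
\[
   T_1/G\times\Af^{10}\ \sim\ T_1/{\mathfrak S}_{n+1}
\]
is rational. Consider the open part of $T_3$ where $\varphi_1,\varphi_2,\varphi_3$
are independent. Over it the quotient $T_v/D$ is the $G$--equivariant vector bundle
whose fibre is the sum of $v-3$ copies of
$(\bigoplus H_i^\vee)/\langle\varphi_1,\varphi_2,\varphi_3\rangle$. From (\ref{bir})
and the no--name lemma we obtain
\[
   \Gamma/D\ \sim\ T_1/G\times\Af^{2v+(v-3)^2}.
\]
Since $2v+(v-3)^2\ge10$, the variety $\Gamma/D$ is rational. On the other hand Lemma
\ref{free} (ii) and \ref{tools} (i) give
\[
   \Gamma/D\ \sim\ M/D\times\Af^9\qquad\mbox{and}\qquad
   M\ \sim\ M/D\times\Af^{3(v-3)} .
\]
Hence $M\sim\Gamma/D\times\Af^{3(v-3)-9}$ is rational.\epf

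\section{Conclusions}

Propositions \ref{smooth}, \ref{irred} and \ref{rat} give the first part of the
following theorem. For the rationality in the case $n=1$ we refer to \cite{ES}.

\begin{theorem}\label{main}
\begin{itemize}
\item[(1)] For every $n\ge1$ the moduli space $MS_{2n+1}(3)$ of symplectic
instanton bundles of charge three on $\PP_{2n+1}$ is smooth, irreducible and
rational, of dimension $4n^2+20n-3$.
\item[(2)] For every $n\ge3$ the moduli space $MI_{2n+1}(3)$ of all instanton
bundles of charge three is reducible. It has a component of dimension at least
$4n^2+20n-3$ and a component of dimension at most $4n^2+17n+4$, and these two
components meet.
\end{itemize}
\end{theorem}

\noindent Proof of (2):\quad By (1) and \ref{moduli} the symplectic bundles lie in
one component $M'$ of $MI_{2n+1}(3)$, of dimension at least $4n^2+20n-3$. Let $M''$
be a component which contains the irreducible family \ref{hooft}. By (\ref{local})
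and Proposition \ref{small},
\[
   \dim M''\le 2n^2+27n-8+2(n-2)(n-3)=4n^2+17n+4 .
\]
For $n\ge3$ this is less than $\dim M'$. Both components contain the special
symplectic bundles described in \ref{hooft}.\epf

At a special symplectic bundle of charge three the tangent space of $MI_{2n+1}(3)$
has dimension $4n^2+24n-7$, by Ottaviani and Trautmann \cite{OT}, Theorem 4.1. This
bounds $\dim M'$ from above. For $n=3$ Proposition \ref{small} gives $\Sigma=0$, and
so:

\medskip
{\it $MI_7(3)$ has a component of dimension $91$ and a component whose dimension
lies between $93$ and $101$.}

\begin{remark}\label{stable}\rm
Some authors include stability, or triviality on a general line, in the definition
of an instanton bundle. Both conditions are open, and special symplectic bundles
satisfy them by \cite{AO1} and \cite{ST}. They therefore define non--empty open
subsets of $MS_{2n+1}(3)$, of $M'$ and of $M''$, and the last two still meet. So
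Theorem \ref{main} holds with either definition.
\end{remark}

On $\PP_3$ every instanton bundle is symplectic. Hence $MI_5(3)$ is the only one of
the spaces $MS_{2n+1}(3)$ and $MI_{2n+1}(3)$ whose irreducibility is not decided by
Theorem \ref{main}.

\end{document}
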